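\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Fractal property of line graph order above $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every interval $[A,B]$ of the homomorphism order of line graphs with $A<B$ and $K_4\le B$ contains all countable partial orders. This was known for intervals between two complete graphs. The same conclusion holds if $K_3<B$ and $A$ is the line graph of a triangle-free graph. We also show that for every $d\ge 3$ the line graphs of connected $d$-regular graphs form a universal order, which answers a question of Fiala, Hubi\v{c}ka and Long.
\end{abstract}

\section{Introduction}

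All graphs $G=(V_G,E_G)$ in this paper are finite and simple. A \emph{homomorphism} $G\to H$ is a mapping $V_G\to V_H$ that sends edges to edges. We write $G\le H$ if one exists, and $G<H$ if in addition $H\not\le G$. After identifying graphs that map to each other, $\le$ becomes a partial order, the \emph{homomorphism order}; see~\cite{Hell2004}.

A partial order is \emph{universal} if every countable partial order embeds into it. The homomorphism order is universal~\cite{Pultr1980}, and above $K_2$ it is dense~\cite{Welzl1982}. Fiala, Hubi\v{c}ka, Long and Ne\v{s}et\v{r}il~\cite{Fractal} proved a common strengthening, the \emph{fractal property}: every nontrivial interval above $K_2$ is itself universal.

The \emph{line graph} $L(G)$ has vertex set $E_G$, with two edges adjacent when they meet. Thus $L(G)\le K_d$ says that $G$ is $d$-edge-colorable. For line graphs $A<B$ let $[A,B]_{\mathcal L}$ be the class of line graphs $C$ with $A\le C\le B$. The coarse shape of the order of line graphs is given by the following theorem.

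\begin{thm}[Vizing \cite{Vizing1964}]
Every graph of maximum degree $d$ is $(d+1)$-edge-colorable.
\end{thm}

So $K_d\le L(G)\le K_{d+1}$ when $G$ has maximum degree $d$. Roberson~\cite{Roberson} proved that for $d\ge3$ and every line graph $B>K_d$ some line graph lies strictly between $K_d$ and $B$. Fiala, Hubi\v{c}ka and Long~\cite{FHL} proved that $[K_d,K_{d+1}]_{\mathcal L}$ is universal for every $d\ge 3$. (Universality does not depend on whether the endpoints are included.) In both results the lower endpoint is a complete graph. The proofs of the fractal property in~\cite{Fractal} do not apply here, since they use products or graphs of large girth, and these lead out of the class of line graphs. We show:

\begin{thm}\label{thm:main}
Let $A<B$ be line graphs. The interval $[A,B]_{\mathcal L}$ is universal if
\begin{enumerate}
\item[(i)] $K_4\le B$, or
\item[(ii)] $K_3<B$ and $A$ is the line graph of a triangle-free graph.
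\end{enumerate}
\end{thm}

In particular, above $K_4$ the order of line graphs is dense and has the fractal property. As $K_d=L(K_{1,d})$, the theorem contains both results just quoted. The line graphs below $K_3$ form a chain, so no interval with $B\le K_3$ is universal. One case remains open: $K_3<A<B<K_4$, where $A$ is not equivalent to the line graph of a triangle-free graph.

Disconnected graphs cannot be avoided in Theorem~\ref{thm:main}. Indeed, Roberson~\cite{Roberson} showed that for odd $n$ no \emph{connected} line graph lies strictly between $L(K_n)$ and $K_n$. It was asked in~\cite{FHL} whether the line graphs of connected $d$-regular graphs form a universal order. They do, even when everything below a given line graph is discarded.

\begin{thm}\label{thm:regular}
Let $d\ge3$ and let $H$ be a graph of maximum degree at most $d$. The graphs $L(X)$, where $X$ is connected and $d$-regular and $L(X)\not\le L(H)$, form a universal order.
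\end{thm}

\v{S}\'amal~\cite{Samal} represented all countable orders by cubic graphs and cycle-continuous mappings, and it is observed in~\cite{FHL} that his construction transfers to line graphs. For $d=3$ we therefore claim as new in Theorem~\ref{thm:regular} only the avoidance of $H$. That condition is related to work on $H$-colorings, which are the homomorphisms of line graphs sending stars onto stars. Whether one graph, or finitely many, can color all regular graphs of a given kind is studied in~\cite{HM,MTZ,MMSW,Wolf}.

Our proof of Theorem~\ref{thm:main} uses the reduction to divisibility from~\cite{FHL}. It also uses the classical idea of inserting an edge-colorable regular gadget that transmits colors by parity, as in Meredith's construction~\cite{Meredith}. The main step is to find gadgets that transmit the value of every homomorphism to a prescribed line graph, and that cannot be mapped across one another.

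Section~\ref{sec:orders} recalls two universal orders. The gadgets are built in Section~\ref{sec:beads}, and Section~\ref{sec:dragons} adds some facts on cubic graphs. Theorem~\ref{thm:regular} is proved in Section~\ref{sec:necklace} and Theorem~\ref{thm:main} in Section~\ref{sec:final}. Section~\ref{sec:remarks} discusses the open case.

\section{Two universal partial orders}\label{sec:orders}

Let $P$ be the family of finite sets of positive integers. Write $S\le_P S'$ if every element of $S$ has a divisor in $S'$. Here and below, equivalent elements of a quasi-order are identified.

\begin{thm}[{\cite[Theorem 2.1]{FHL}}]\label{thm:div}
The order $(P,\le_P)$ is universal.
\end{thm}

Homomorphisms of oriented graphs are required to preserve the directions of arcs.

\begin{thm}[Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{Paths}]\label{thm:paths}
The homomorphism order of finite oriented paths is universal.
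\end{thm}

\begin{corollary}\label{cor:cycles}
The homomorphism order of finite oriented cycles is universal.
\end{corollary}

\begin{proof}
The paths with at most one arc represent the two lowest elements of the order in Theorem~\ref{thm:paths}, so they may be discarded. For any other path, glue two copies along their first vertices and along their last vertices. The resulting oriented cycle contains the path and folds onto it.
\end{proof}

\section{Beads}\label{sec:beads}

Fix $d\ge3$. In this section all graphs whose line graphs we take have maximum degree at most $d$. We regard a homomorphism $f:L(X)\to L(Y)$ as a mapping $E_X\to E_Y$. The \emph{star} of a vertex is the set of edges incident with it. We call $f$ \emph{star-preserving} if it maps the star of every vertex $u$ of degree $d$ onto the star of a vertex of $Y$. That vertex is unique and is denoted by $\hat f(u)$. A clique of $L(Y)$ is contained in a star or is the edge set of a triangle. Hence $f$ is always star-preserving if $d\ge4$ or if $Y$ is triangle-free.

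\begin{defi}
A \emph{bead} is a connected $d$-edge-colorable graph $W\ne K_2$ that has two leaves and whose other vertices have degree $d$. Its two pendant edges are its \emph{ends}. Its \emph{interior} $W^\circ$ is obtained by deleting the leaves. To \emph{insert} $W$ into an edge $xy$ is to delete $xy$ and identify the leaves of $W$ with $x$ and $y$.
\end{defi}

\begin{lemma}\label{lem:insert}
Let $X'$ arise from $X$ by inserting a bead $W$ into an edge $e$.
\begin{enumerate}
\item[(a)] Every $d$-edge-coloring of $W$ gives both ends the same color.
\item[(b)] If $e$ has an endpoint of degree $d$, then $L(X')\le L(X)$.
\item[(c)] If some homomorphism $L(X')\to L(Y)$ identifies the ends of $W$, then $L(X)\le L(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every color appears at every vertex of $W^\circ$. So the number of ends of any given color has the parity of $|V_{W^\circ}|$. As $d\ge3$, some color appears on no end, and all these numbers are even.

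(b) Color $W$ by the star of that endpoint so that the ends receive $e$, and fix all other edges.

(c) Send $e$ to the common image of the ends.
\end{proof}

We first construct beads for $d\ge4$. Call a set $F$ of edges \emph{closed} if every triangle with an edge in $F$ has all its edges in $F$. A graph is \emph{triangle-connected} if its minimum degree is at least 3 and its only nonempty closed set is the set of all edges.

\begin{lemma}\label{lem:3conn}
A triangle-connected graph is 3-edge-connected, and each of its edges lies in a triangle.
\end{lemma}

\begin{proof}
The edge set of a component is closed, and so is a single edge lying in no triangle. Hence the graph is connected and every edge lies in a triangle. A triangle meets an edge cut in zero or two edges. Thus a cut with at most two edges consists of two edges $xy,xz$ of a triangle, and no other triangle meets it. The edges on the side of $x$ then form a closed set. It is nonempty because $x$ has degree at least 3, a contradiction.
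\end{proof}

\begin{lemma}\label{lem:exist}
For $d\ge4$ there are arbitrarily large beads whose interior is triangle-connected and whose ends are attached at distinct nonadjacent vertices.
\end{lemma}

\begin{proof}
Let $N\ge4d$ be a power of two. Take the $d$-regular circulant graph on $\mathbb Z_N$ with differences
$$1,\dots,k\quad\text{if }d=2k,\qquad\qquad 1,\dots,k-1,\ \tfrac N2-1,\ \tfrac N2\quad\text{if }d=2k+1.$$
The difference $N/2$ gives a perfect matching and every other difference gives a union of even cycles. So the graph is $d$-edge-colorable. Delete the edge $\{0,k\}$ if $d$ is even, and the edge $\{0,N/2+1\}$ if $d$ is odd. Attaching a leaf to each endpoint of the deleted edge gives a bead.

For even $d$, the triangles $\{j,j+1,j+2\}$, $1\le j\le N-1$, survive the deletion. Consecutive ones share an edge, and they cover all edges of difference 1. For odd $d$, each set $\{j,j+1,j+N/2,j+1+N/2\}$ induces $K_4$ or $K_4$ minus an edge. Consecutive ones share an edge, and they cover all remaining edges of differences $1$, $N/2-1$ and $N/2$. In both cases any other edge has the form $\{j,j+t\}$ with $2\le t\le k$ and lies in the triangle $\{j,j+1,j+t\}$. So the interior is triangle-connected.
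\end{proof}

The next lemma says that such a bead behaves like a single edge unless the target contains a copy of its interior.

\begin{lemma}\label{lem:dichotomy}
Let $W$ be a bead as in Lemma~\ref{lem:exist}, with ends $g_1,g_2$. Let $f:L(W)\to L(Y)$ satisfy $f(g_1)\ne f(g_2)$. Then $Y$ has an induced subgraph isomorphic to $W^\circ$, and the edges leaving it are exactly $f(g_1)$ and $f(g_2)$.
\end{lemma}

\begin{proof}
If $uv$ is an edge of $W^\circ$ and $\hat f(u)\ne\hat f(v)$, then $f(uv)$ is the edge $\hat f(u)\hat f(v)$. Let $F$ be the set of edges $uv$ of $W^\circ$ with $\hat f(u)=\hat f(v)$. If $uv\in F$ lies in a triangle $uvw$, then $\hat f(w)=\hat f(u)$, since otherwise $f(wu)=f(wv)$. So $F$ is closed. If $F$ is nonempty, then $\hat f$ is constant and $f$ is a $d$-edge-coloring, contrary to Lemma~\ref{lem:insert}(a).

Hence $\hat f$ is a homomorphism $W^\circ\to Y$ that agrees with $f$ on edges. Its image $K$ has minimum degree at least $d-1\ge3$, and closed sets of $K$ have closed preimages. So $K$ is triangle-connected.

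For $x\in V_Y$ put $n_x=|\hat f^{-1}(x)|$. If an edge $xy$ of $K$ differs from $f(g_1)$ and $f(g_2)$, its preimage is a perfect matching between $\hat f^{-1}(x)$ and $\hat f^{-1}(y)$, so $n_x=n_y$. By Lemma~\ref{lem:3conn}, $n_x$ has a constant value $n$ on $V_K$.

Now let $f(g_1)=xy$, where $x$ is the image of the interior endpoint of $g_1$. The preimage of $xy$ consists of $g_1$ and a perfect matching between $\hat f^{-1}(y)$ and the other $n-1$ vertices of $\hat f^{-1}(x)$. Thus $n_y=n-1$. This forces $y\notin V_K$, and therefore $n=1$. In the same way $f(g_2)$ leaves $K$. So $\hat f$ is injective, and since every edge of $Y$ incident with $K$ is in the image of $f$, the lemma follows.
\end{proof}

For $d\ge 4$ and a given integer $M$, let $W_1,W_2,\dots$ be beads from Lemma~\ref{lem:exist} whose interiors have distinct orders, all greater than $M$.

\begin{corollary}\label{cor:large}
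Let $d\ge4$. Suppose that $Y$ has pairwise disjoint induced subgraphs $Y_0,\dots,Y_s$ such that every triangle lies in one of them, $Y_0$ has at most $M$ vertices, and each of $Y_1,\dots,Y_s$ is a copy of some $W_j^\circ$. Then every homomorphism $L(W_i)\to L(Y)$ either identifies the ends, or maps them onto the two edges leaving some $Y_t\cong W_i^\circ$.
\end{corollary}

\begin{proof}
If the ends are not identified, take the copy $K$ of $W_i^\circ$ from Lemma~\ref{lem:dichotomy}. It is connected and its edges lie in triangles, so it is contained in some $Y_t$. It is too large for $Y_0$. As $Y_t$ is 3-edge-connected and only two edges leave $K$, we have $K=Y_t$.
\end{proof}

For $d=3$ we need different beads. Let $w=w_1\dots w_k$ be a word over $\{1,2,3\}$. Start three paths, the \emph{strands} $1,2,3$, at a common vertex $o$. For $t=1,\dots,k$, append a new vertex to each of the two strands other than $w_t$, and join these two vertices by an edge, \emph{rung} $t$. Finally, extend strand 1 to a leaf, extend strands 2 and 3 to a common new vertex $u$, and attach a leaf to $u$. Call the result $W(w)$. For $0\le t\le k$, the \emph{section} $C_t$ consists of the three strand edges that separate $o$ and rungs $1,\dots,t$ from the rest.

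To 3-edge-color $W(w)$, give $C_0$ three colors. At step $t$, give the rung the current color of strand $w_t$, and let the other two strands exchange their colors. Every section has three colors, so the coloring extends to the pendant edge at $u$. For $d=3$ and $i\ge1$ we thus obtain beads
$$W_i=W\big(123(12)^{i+1}312\big),\qquad W_i'=W\big(23(12)^{i+1}312\big).$$
In these words consecutive letters differ and the last letter is not 1. So each of these beads has exactly one triangle, formed by $o$ and rung 1. The edges leaving it form $C_1$. Contracting the triangle of $W_i$ gives $W_i'$.

\begin{lemma}\label{lem:tube}
Let $d=3$ and $i\ne m$. Suppose that every triangle of $Y$ lies in a subgraph isomorphic to $W_m'$. Then every star-preserving homomorphism $f:L(W_i)\to L(Y)$ identifies the ends of $W_i$.
\end{lemma}

\begin{proof}
Let $w_1\dots w_k$ and $v_1\dots v_\ell$ be the words of $W_i$ and $W_m'$. The set $f(C_0)$ is a star. Let $t$ be the largest index for which $f(C_t)$ is a star, say that of $x$. If $t=k$, then $\hat f(u)=x$, because two edges of $C_k$ meet at $u$. Both ends then map to the third edge at $x$. We assume $t<k$ and derive a contradiction.

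The image of rung $t+1$ is adjacent to two edges of $f(C_t)$. If it is the third edge at $x$, then both endpoints of the rung map to $x$, and $f(C_{t+1})$ is again a star. So it forms a triangle with those two edges, and $f(C_{t+1})$ consists of the edges leaving this triangle. Hence $f(C_{t+1})=C_1'$, where $C_s'$ denotes the sections of a copy of $W_m'$ in $Y$. Let $\pi$ be the resulting bijection from the strands of $W_i$ to those of this copy.

Let $1\le s\le\ell-2$. Every strand of the copy meets rung $\ell-1$ or rung $\ell$, so no edge of $C_s'$ contains its vertex $u$ or a leaf. In particular the edges of $C_s'$ are pairwise disjoint. Moreover, every rung meets at least one of any two strands. It follows that an edge adjacent to two edges of $C_s'$ is rung $s$, or rung $s+1$, or (when $s=1$) an edge of the triangle.

We show by induction on $s=1,\dots,\ell-1$ that $f$ maps $C_{t+s}$ to $C_s'$ according to $\pi$, and that $\pi(w_{t+s})=v_s$ if $s\ge2$. Suppose this holds for some $s\le\ell-2$. As $C_k$ contains two adjacent edges, $t+s<k$. Let $h$ be the image of rung $t+s+1$.
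\begin{itemize}
\item If $s=1$ and $h$ is an edge of the triangle, then $f(C_{t+2})$ is the star of the vertex opposite to $h$. This contradicts the choice of $t$.
\item If $s\ge2$ and $h$ is rung $s$, then $\pi(w_{t+s+1})=v_s=\pi(w_{t+s})$. This is impossible, as consecutive letters differ.
\end{itemize}
So $h$ is rung $s+1$, which gives the claim for $s+1$.

Consequently, up to renaming letters, $w$ contains the factor $v_2\dots v_{\ell-2}=3(12)^{m+1}3$. Thus $w$ has a maximal factor on two letters of length $2m+2$. But its maximal factors on two letters have lengths $2$ and $2i+2$, a contradiction.
\end{proof}

\section{Dragons and branches}\label{sec:dragons}

This section serves the case $d=3$ of Theorem~\ref{thm:regular}. The \emph{dragon} is $K_4$ with one edge subdivided. Its use as a marker comes from~\cite{Roberson,FHL}. We call its vertex of degree 2 the \emph{root}, and the two edges at that vertex the \emph{root edges}.

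\begin{defi}
The \emph{branch} $T_1$ is the dragon with a pendant edge at its root. The branch $T_{k+1}$ arises from two copies of $T_k$ by identifying their leaves and attaching a pendant edge at the resulting vertex. The pendant edge of a branch is its \emph{stalk}. The cubic graph $S_k$ arises from three copies of $T_k$ by identifying their leaves.
\end{defi}

\begin{lemma}\label{lem:branch}
Let $Y$ be a connected graph of maximum degree at most 3 that is not isomorphic to any $S_j$. Then every homomorphism $f:L(T_k)\to L(Y)$ maps the stalk to the stalk of a subgraph of $Y$ isomorphic to $T_k$.
\end{lemma}

\begin{proof}
Let $k=1$. The dragon has seven edges and no matching of size three, so it is not 3-edge-colorable. Its image therefore contains a minimal non-3-edge-colorable graph $K$, with at most seven edges. By minimality, every edge of $K$ is adjacent to at least three others. So $K$ has no leaf and no two adjacent vertices of degree 2, and it has two or four vertices of degree 3. With two, it is $K_{2,3}$ or $K_4$ minus an edge. With four, it is $K_4$ or the dragon. Only the dragon is not 3-edge-colorable.

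Hence $f$ restricts to an isomorphism between the line graphs of two dragons. The root edges are the only adjacent pair in no triangle of this line graph, so they map to root edges. The image of the stalk is adjacent to both of them. The two neighbors of the root are nonadjacent in $Y$, as they already have degree 3 in $K$. So this image is a third edge at the root.

Now consider $T_{k+1}$. By induction, the stalks of its two copies of $T_k$ map to the stalks $g,g'$ of copies $T,T'$ of $T_k$ in $Y$. These edges are bridges of $Y$, and they meet at a vertex $y$. A bridge lies in no triangle, so the stalk of $T_{k+1}$ maps to the third edge at $y$. If $y$ is the leaf of both $T$ and $T'$, we are done. Otherwise, say, $y$ has degree 3 in $T$. Then the bridge $g'$ belongs to $T$, so $k\ge2$ and $g'$ is the stalk of a copy of $T_{k-1}$ in $T$. Being larger than this copy, $T'$ lies on the other side of $g'$. Then $Y\cong S_{k-1}$, which was excluded.
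\end{proof}

Let $R$ be the Petersen graph minus a vertex. It consists of a hexagon and three vertices $m_1,m_2,m_3$, each joined by two \emph{spokes} to its own pair of opposite vertices of the hexagon. It is not 3-edge-colorable. Indeed, $R$ has odd order, so each color would be missing at exactly one $m_t$, and the coloring would extend to the Petersen graph.

\begin{lemma}\label{lem:petersen}
Let $X$ be a cubic graph containing $R$ such that the third edges at $m_1,m_2,m_3$ are bridges of $X$. Then $L(X)\not\le L(S_j)$ for every $j$.
\end{lemma}

\begin{proof}
Suppose $f:L(X)\to L(S_j)$. Give the bridges of $S_j$ the weight $0\in\mathbb Z_2^2$. Weight each dragon by a proper edge-coloring of $K_4$ with the nonzero elements of $\mathbb Z_2^2$, where both root edges get the color of the subdivided edge. Every star and every triangle of $S_j$ has total weight 0, and hence so does the image of every star of $X$. Summing over the vertices on one side of a bridge of $X$ shows that $f$ maps bridges to bridges.

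Let $F$ be the tree formed by the bridges and the root edges of $S_j$. No edge of $F$ lies in a triangle. The star of each $m_t$ maps to the star of an endpoint of a bridge, so all spokes map into $F$. Therefore the star of each vertex of the hexagon maps to the star of a vertex of $F$.

Suppose that one of these vertices is a leaf $y$ of $F$. The two hexagon edges in question then map to edges whose only endpoint in $F$ is $y$. So the stars of the neighboring hexagon vertices also map to the star of $y$, and by repetition all six do. Then all spokes map to the only edge of $F$ at $y$, although some spokes are adjacent.

Hence all edges of $R$ map into $F$. This is impossible, since $F$ is 3-edge-colorable.
\end{proof}

\section{Necklace construction}\label{sec:necklace}

We use a variant of the indicator construction~\cite{Hell2004} in which the vertices of an oriented cycle $C$ are represented by edges. For every arc $\alpha=(x,y)$ take a path $z_1^\alpha\dots z_5^\alpha$. Assign $z_1^\alpha$ to $x$ and $z_5^\alpha$ to $y$. For every vertex $x$ of $C$, join the two vertices assigned to $x$ by an edge $j_x$. The result is a cycle, called the \emph{spine}. We say that $z_i^\alpha$ has \emph{type} $i$, and we put
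$$e_0^\alpha=j_x,\qquad e_i^\alpha=z_i^\alpha z_{i+1}^\alpha\quad(1\le i\le4),\qquad e_5^\alpha=j_y.$$

Let $d$ and $H$ be as in Theorem~\ref{thm:regular}, and put $M=|V_H|$. The \emph{necklace} $\Phi(C)$ is obtained by attaching the following to each spine vertex $z$ of type $i$.
\begin{itemize}
\item If $d\ge4$, attach $\lfloor d/2\rfloor-1$ copies of $W_i$, identifying both leaves of each with $z$. We call such a copy a \emph{loop}. If $d$ is odd, also join $z$ by a \emph{stem} edge to a new vertex carrying $(d-1)/2$ loops $W_6$.
\item If $d=3$ and $i\ne3$, attach the branch $T_{M+3i}$ by its leaf.
\item If $d=3$ and $i=3$, join $z$ to the vertex $m_3$ of a new copy of $R$. Attach a copy of $T_1$ by its leaf to each of $m_1$ and $m_2$.
\end{itemize}
In all cases $\Phi(C)$ is simple, connected and $d$-regular.

\begin{prop}\label{prop:necklace}
For oriented cycles $C$ and $C'$ we have $L(\Phi(C))\le L(\Phi(C'))$ if and only if $C\to C'$.
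\end{prop}

The proof rests on the following lemma.

\begin{lemma}\label{lem:types}
Let $f:L(\Phi(C))\to L(\Phi(C'))$ and let $z$ be a spine vertex of type $i\ne3$. Then $f$ maps the two spine edges at $z$ onto the two spine edges at a vertex of type $i$.
\end{lemma}

\begin{proof}
Let $d\ge4$. All triangles of $\Phi(C')$ lie in interiors of loops. The ends of a loop are adjacent, so $f$ does not identify them. By Corollary~\ref{cor:large}, they map onto the ends of a loop of the same kind. Hence $\hat f(z)$ has type $i$. As $f$ is injective on stars, the ends of loops at $z$ map onto all the ends of loops at $\hat f(z)$. For odd $d$, the same argument at the other endpoint of the stem shows that the stem maps to a stem. Only the spine edges remain.

Let $d=3$. Branches and the graphs $S_j$ have no cycles longer than 5. So $\Phi(C')$ is not an $S_j$, and a side of a bridge that contains the spine or a copy of $R$ does not form a branch. The only branches in $\Phi(C')$ are thus the attached ones and their sub-branches. Say that the stalk of such a copy of $T_k$ has \emph{level} $k$. If two adjacent edges both have levels, these differ by at most one.

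By Lemma~\ref{lem:branch}, the stalk at $z$ maps to a bridge of level $M+3i\ge3$. The star of $z$ therefore maps to the star of an endpoint $y$ of this bridge. If $y$ lies on the spine, it has type $i$ and we are done. Otherwise all three edges at $y$ have levels. Let $z'$ be the neighbor of $z$ of type $i'$, where $\{i,i'\}$ is $\{1,2\}$ or $\{4,5\}$. Then $f(zz')$ has a level and is adjacent to edges of levels $M+3i$ and $M+3i'$. These differ by three, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necklace}]
Given $\varphi:C\to C'$, map $j_x$ to $j_{\varphi(x)}$. Map the path of each arc, with everything attached to it, to the corresponding copy for the image arc. This is a homomorphism of line graphs.

Conversely, let $f:L(\Phi(C))\to L(\Phi(C'))$ and let $\alpha$ be an arc of $C$. By Lemma~\ref{lem:types}, $f(e_1^\alpha)$ joins vertices of types 1 and 2, so it equals $e_1^\beta$ for an arc $\beta$ of $C'$. The lemma then gives $f(e_i^\alpha)=e_i^\beta$ for $i=0,1,2$. Similarly there is an arc $\gamma$ with $f(e_i^\alpha)=e_i^\gamma$ for $i=3,4,5$. Since $e_2^\beta$ and $e_3^\gamma$ are adjacent, $\beta=\gamma$. So $f(j_x)=j_{\varphi(x)}$ defines a homomorphism $\varphi:C\to C'$.
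\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Corollary~\ref{cor:cycles} and Proposition~\ref{prop:necklace}, it remains to exclude a homomorphism $L(\Phi(C))\to L(H)$. For $d\ge4$, Lemma~\ref{lem:dichotomy} applied to a loop would give a subgraph of $H$ with more than $M$ vertices. For $d=3$, the image would lie in one component of $H$. This component is not an $S_j$, by Lemma~\ref{lem:petersen}. By Lemma~\ref{lem:branch} it contains $T_{M+3}$, which again has more than $M$ vertices.
\end{proof}

\section{Final construction}\label{sec:final}

We now represent divisibility below a given line graph while avoiding another one.

\begin{prop}\label{prop:div}
Let $G$ and $H$ have maximum degree at most $d$, where $d\ge4$, or $d=3$ and $H$ is triangle-free. Suppose that $G$ is connected and not $d$-edge-colorable, and that $L(G)\not\le L(H)$. Then there are connected graphs $X_1,X_2,\dots$ such that
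\begin{enumerate}
\item[(a)] $L(X_n)\le L(G)$ and $L(X_n)\not\le L(H)$;
\item[(b)] $L(X_n)\le L(X_m)$ if and only if $m$ divides $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the beads $W_i$ of Section~\ref{sec:beads}, with $M=\max(|V_G|,|V_H|)$ if $d\ge4$. Put $r=|E_G|$. Call an edge of $G$ \emph{heavy} if it has an endpoint of degree $d$. Fix a direction of each heavy edge and an order of the two ends of each bead.

Repeated insertion replaces an edge by a \emph{string} of beads, in which consecutive beads share an end. We call the ends of these beads \emph{links}. A cycle through a link contains all links of its string. Let $X_n$ arise from $G$ by replacing every heavy edge with the string that has $r$ copies of $W_i$ for each divisor $i$ of $n$, in increasing order of $i$.

Every link has an endpoint of degree $d$. So Lemma~\ref{lem:insert}(b) gives $L(X_n)\le L(G)$, and $L(X_n)\le L(X_m)$ when $m$ divides $n$. Every homomorphism $L(W_i)\to L(H)$ identifies the ends, by Lemma~\ref{lem:dichotomy} if $d\ge4$ and by Lemma~\ref{lem:tube} if $d=3$. By Lemma~\ref{lem:insert}(c), $L(X_n)\le L(H)$ would imply $L(G)\le L(H)$. This proves (a) and one direction of (b).

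Suppose that $L(X_n)\le L(X_m)$ but $m$ does not divide $n$. Thus $W_m$ is not among the beads of $X_n$. Let $Y^+$ arise from $G$ by replacing every heavy edge with a string of $r$ copies of $W_m$. By Lemma~\ref{lem:insert}(b), $L(X_m)\le L(Y^+)$, so there is a homomorphism $f^+:L(X_n)\to L(Y^+)$. As $r\ge3$, no triangle of $Y^+$ contains a link. We define a graph $Y$ and a homomorphism $f:L(X_n)\to L(Y)$ that identifies the ends of every bead of $X_n$.

If $d\ge4$, take $Y=Y^+$ and $f=f^+$. Corollary~\ref{cor:large}, with $Y_0$ induced by $V_G$, gives the required property.

If $d=3$, a triangle of non-heavy edges would be the whole of $G$, which is not 3-edge-colorable. So the only triangles of $Y^+$ are those of the beads. Let $Y$ be obtained by contracting them; its strings consist of $r$ copies of $W_m'$, and these contain all its triangles. Map each edge of a contracted triangle to the edge leaving that triangle at the opposite vertex, and fix all other edges. This is a homomorphism $c:L(Y^+)\to L(Y)$ that sends every 3-clique onto a star. So $f=c\circ f^+$ is star-preserving, and Lemma~\ref{lem:tube} gives the required property.

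In both cases Lemma~\ref{lem:insert}(c) yields a homomorphism $L(G)\to L(Y)$. Its image has at most $r$ edges, while each string of $Y$ has $r+1$ links. Delete one unused link from each string and call the result $Y^-$. Then $L(G)\le L(Y^-)$, and all remaining links are bridges of $Y^-$.

Deleting these bridges leaves the interiors of the beads and the graph formed by the non-heavy edges of $G$. The interiors are $d$-edge-colorable by definition. The latter graph has maximum degree at most $d-1$, so it is $d$-edge-colorable by Vizing's theorem. Put the bridges back one at a time, each time permuting the colors on one side so that both endpoints miss a common color. This gives a $d$-edge-coloring of $Y^-$, and hence of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K_3\not\le A$, then $A$ is a disjoint union of paths and cycles. In that case $A\le K_3<B$, and we replace $A$ by $K_3=L(K_{1,3})$. So assume $K_3\le A$. Write $A=L(H)$, where no component of $H$ is a triangle, and where $H$ is triangle-free in case (ii). The maximum degree $d$ of $H$ is at least 3, and $K_d\le A$. Below, $+$ and $\sum$ denote disjoint union, which preserves the class of line graphs.

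Suppose first that $K_{d+1}\le B$, and let $X,X'$ range over the graphs of Theorem~\ref{thm:regular}. By Vizing's theorem, $A+L(X)$ lies in $[A,B]_{\mathcal L}$. As $L(X)$ is connected and does not map to $A$, we have $A+L(X)\le A+L(X')$ if and only if $L(X)\le L(X')$. So the interval is universal.

Suppose now that $K_{d+1}\not\le B$. In case (i) this implies $d\ge4$. Choose a component $L(G)$ of $B$, with $G$ connected, that does not map to $A$. The graph $G$ has maximum degree at most $d$. It is not $d$-edge-colorable, because $K_d\le A$. So Proposition~\ref{prop:div} applies. For $S\in P$ put
$$\Psi(S)=A+\sum_{n\in S}L(X_n).$$
By (a), $\Psi(S)$ lies in $[A,B]_{\mathcal L}$, and a homomorphism $\Psi(S)\to\Psi(S')$ must send each $L(X_n)$, $n\in S$, into some $L(X_m)$, $m\in S'$. By (b), $\Psi(S)\le\Psi(S')$ if and only if $S\le_P S'$. Theorem~\ref{thm:div} completes the proof.
\end{proof}

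\section{Concluding remarks}\label{sec:remarks}

If $G$ is $d$-regular, then so is every $X_n$. Hence for each $d\ge4$ the line graphs of $d$-regular graphs have the fractal property within their own class. Equivalently, every nontrivial interval of the $H$-coloring order of simple $d$-regular graphs is universal.

In the range $K_3<A<B<K_4$ with $A=L(H)$, the assumption that $H$ is triangle-free cannot be removed by a better choice of beads. Suppose that $H$ has a triangle with edges $a,b,c$ and a further edge $a'$ at the common vertex of $b$ and $c$. Color any bead for $d=3$ by $a,b,c$ so that its ends receive $a$, and then change one end to $a'$. This is a homomorphism to $L(H)$ that does not identify the ends. We do not know whether every interval in this range is universal, or even whether the range contains a pair $A<B$ with no line graph strictly between them.

\end{document}
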